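\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{exam}[theo]{Example}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\newcommand{\agot}{\mathfrak{a}}
\newcommand{\ggot}{\mathfrak{g}}
\newcommand{\hgot}{\mathfrak{h}}
\newcommand{\mgot}{\mathfrak{m}}
\newcommand{\qgot}{\mathfrak{q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Ocal}{\mathcal{O}}

\begin{document}

\title{Generic stabilizers of orthogonal representations\\ and a conjecture of Benoist and Kobayashi.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\tableofcontents}

\section{Introduction}

Let $H$ be a connected complex reductive group with Lie algebra $\hgot$, and let $V$ be a finite dimensional rational $H$-module. When $X\in\hgot$ is hyperbolic, write $\n_V(X)$ for one quarter of the sum of the absolute values of its eigenvalues on $V$. Up to a constant factor, $\n_V$ is the function $\rho_V$ of Y.~Benoist and T.~Kobayashi. They showed in \cite{BK1} that, for a reductive subgroup $H$ of a semisimple group $G$, the representation $L^2(G/H)$ is tempered exactly when $\n_\hgot\leq \n_{\ggot/\hgot}$.

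In \cite{BK3} they classified the pairs for which this inequality fails. For complex groups, the outcome is that the inequality holds if and only if the generic stabilizer of $\hgot$ in $\ggot/\hgot$ is abelian. This statement involves nothing but the orthogonal $\hgot$-module $\ggot/\hgot$, and in the same article they conjectured that it holds for every orthogonal module of a complex semisimple Lie algebra. The inequality easily forces the generic stabilizer to be abelian. They obtained the converse, by means of classifications, when $\hgot$ is simple and when $V=\ggot/\hgot$. We know of no proof in general.

We prove the conjecture here (Corollary \ref{coro:BK}), with no use of tables.

\begin{theo}\label{theo:intro1}
Let $V$ be an orthogonal $H$-module. Then $\n_\hgot\leq\n_V$ if and only if the generic stabilizer of $\hgot$ in $V$ is abelian.
\end{theo}

The method comes from the work of P.-E.~Paradan and M.~Vergne on admissible coadjoint orbits \cite{PV}. Their ``magical inequality'' says that the orbit of $\rho$ is at distance at least $\|\rho^L\|$ from every coadjoint orbit with stabilizer $L$, and they restate it as an inequality on normalized traces. They locate the points where equality holds by testing against the simple coroots, on which $\rho$ takes the value $1$. We do not apply their inequality itself, but we follow this plan with a different set in place of the coadjoint orbits.

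The function $\n_V$ is the support function of a zonotope $Z_V$, the convex hull of the weights of the spin module of $V$. The inequality $\n_\hgot\leq \n_V$ means that $\rho\in Z_V$. So Theorem \ref{theo:intro1} is the case of distance zero in the following result (Theorem \ref{theo:distance}).

\begin{theo}\label{theo:intro2}
Let $V$ be an orthogonal $H$-module with generic stabilizer $M$. The distance from $\rho$ to $Z_V$ is equal to $\|\rho^M\|$. It is reached at the point $\rho-(\rho^M)^+$, where $(\rho^M)^+$ is the dominant conjugate of $\rho^M$.
\end{theo}

The main step concerns the vector $\beta$ joining $Z_V$ to $\rho$ by the shortest path. We show that every Weyl group orbit of weights of $V$ contains a weight orthogonal to $\beta$. If it were not so, some simple coroot would take a value greater than $1$ on $\rho$. Consequently $\beta$ fixes a point with closed orbit, and we can pass to the slice at this point.

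Both theorems follow from a more general statement, Theorem \ref{theo:main}, which covers all self-dual modules. It has two consequences in harmonic analysis.

$\bullet$ For complex groups $H\subset G$ and an even integer $p\geq 2$, the representation $L^2(G/H)$ is almost $L^p$ if and only if $\n_\mgot\leq(1-\frac{2}{p})\,\n_\ggot$ on the generic stabilizer $\mgot$ of $\hgot$ in $\ggot/\hgot$. The case $p=2$ is the theorem of \cite{BK3} recalled above.

$\bullet$ The restriction of the Weil representation of a complex symplectic group $Sp(V)$ to a connected semisimple subgroup $H$ is tempered if and only if some closed orbit of $H$ in $V$ has a virtually abelian stabilizer.

\medskip

Several other ideas used below are not ours. Comparing a trace on $V$ with the same trace on $\hgot$, in order to detect stabilizers, goes back to Andreev, Vinberg and Elashvili \cite{AVE}, who used the trace of $X^2$. The choice of a best direction by a nearest point is familiar from Kempf's theory of instability \cite{Ke}. Zonotopes shifted by $\rho$ are a basic tool of \v{S}penko and Van den Bergh \cite{SV}. The closed orbits of Lemma \ref{lem:closed} are of the kind considered by Dadok and Kac \cite{DK}, and the exceptional weights of Section \ref{sec:exceptional} play a similar role in Knop's study of symplectic representations \cite{Kn}.

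\begin{center}
\bf Notations
\end{center}

The following conventions apply in Sections \ref{sec:traces} to \ref{sec:distance}.
\begin{itemize}
\item $H$ is a connected complex reductive group and $T$ is a maximal torus. Subgroups are algebraic. Modules are rational and finite dimensional.

\item $\agot\subset{\rm Lie}(T)$ is the real span of the cocharacters of $T$. An element of $\hgot$ is hyperbolic if it is conjugate to an element of $\agot$. If $H'$ is a reductive subgroup, the hyperbolic elements of $\hgot'$ are the hyperbolic elements of $\hgot$ which lie in $\hgot'$.

\item $(\cdot,\cdot)$ is an invariant symmetric bilinear form on $\hgot$, positive definite on $\agot$. It is nondegenerate on the Lie algebra of every reductive subgroup. We use it to regard weights and roots as elements of $\agot$.

\item $W$ is the Weyl group. A system of positive roots is fixed, $\rho$ is their half sum, and $w_0$ is the longest element of $W$. For a root $\alpha$, the coroot is $\alpha^\vee$ and the reflection is $s_\alpha$. The dominant conjugate of a hyperbolic element $X$ is $X^+\in\agot$.

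\item The multiplicity of a weight $\nu$ in a module $V$ is $m_\nu$. The module is self-dual if $V\simeq V^*$, and then $m_{-\nu}=m_\nu$. It is orthogonal if it has an invariant nondegenerate symmetric bilinear form.

\item The stabilizer of $v\in V$ is $H_v$, with identity component $H_v^\circ$ and Lie algebra $\hgot_v$.
\end{itemize}

\section{Normalized traces and slices}\label{sec:traces}

\begin{defi}
Let $V$ be an $H$-module. Its normalized trace is the $H$-invariant function $\n_V$ on hyperbolic elements given on $\agot$ by
$$
\n_V(X)=\frac14\sum_\nu m_\nu\,|(\nu,X)|.
$$
Its zonotope is the set
$$
Z_V=\Big\{\frac14\sum_\nu m_\nu t_\nu\,\nu\ ;\ -1\leq t_\nu\leq 1\Big\}\subset\agot .
$$
\end{defi}

Thus $\n_V$ is additive in $V$, and its restriction to $\agot$ is the support function of $Z_V$. The factor $\frac14$ is chosen so that
\begin{equation}\label{eq:nh}
\n_\hgot(X)=(\rho,X^+)=\max_{w\in W}\,(w\rho,X),\qquad X\in\agot .
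\end{equation}

We shall compare $\n_\hgot-\n_V$ with functions of the following type.

\begin{defi}
A gauge is an $H$-invariant function $\psi$ on hyperbolic elements whose restriction to $\agot$ is a seminorm. We write $B_\psi\subset\agot$ for the compact convex set with support function $\psi$.
\end{defi}

The set $B_\psi$ is stable under $W$ and under $-1$. If $c\geq0$ and $U$ is a module, then $c\,\n_U$ and $c\,\|\cdot\|$ are gauges. A gauge of $H$ restricts to a gauge of any connected reductive subgroup, since a maximal torus of the subgroup is conjugate to a subtorus of $T$.

The function $\n_V+\psi$ is the support function of the $W$-stable convex set $Z_V+B_\psi$. By (\ref{eq:nh}), we obtain
\begin{equation}\label{eq:membership}
\n_\hgot-\n_V\leq\psi\quad\Longleftrightarrow\quad \rho\in Z_V+B_\psi .
\end{equation}

Let $v\in V$ have a closed orbit. Then $H_v$ is reductive by Matsushima's theorem. The slice at $v$ is the $H_v$-module $N_v=V/\hgot v$, so that
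\begin{equation}\label{eq:splitting}
V\simeq \hgot/\hgot_v\oplus N_v
\end{equation}
as $H_v$-modules.

\begin{lem}\label{lem:slice}
Let $v\in V$ have a closed orbit.
\begin{enumerate}
\item On the hyperbolic elements of $\hgot_v$, we have $\n_\hgot-\n_V=\n_{\hgot_v}-\n_{N_v}$.
\item If $V$ is self-dual, so is $N_v$.
\end{enumerate}
\end{lem}

\begin{proof}
The first point follows from (\ref{eq:splitting}) and additivity. The $H_v$-module $\hgot/\hgot_v$ is orthogonal, being isomorphic to $\hgot_v^\perp$. So the second point follows from (\ref{eq:splitting}) by comparing multiplicities.
\end{proof}

We need the following standard consequences of Luna's slice theorem (\cite[III]{Lu}, \cite[\S6]{PoV}).

\begin{theo}[Luna]\label{theo:luna}
Over a dense open subset of the quotient $V/\!/H$, the closed orbits have their stabilizers conjugate to one subgroup $M$, and their slices isomorphic to one $M$-module $N$. Moreover:
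\begin{enumerate}
\item $N=N^M\oplus N'$, where every $M$-invariant polynomial on $N'$ is constant. The fibers of $V\to V/\!/H$ over this open subset are isomorphic to $H\times_M N'$.
\item If $v$ has a closed orbit, the pair $(\mgot,N)$ attached to the $H_v^\circ$-module $N_v$ is conjugate under $H$ to the pair $(\mgot,N)$ attached to the $H$-module $V$.
\end{enumerate}
\end{theo}

We call $(\mgot,N)$ the principal pair of $V$. The second point is usually stated with $H_v$. Replacing $H_v$ by $H_v^\circ$ does not affect the pair, since a closed orbit of $H_v$ is a finite union of closed orbits of $H_v^\circ$. For the same reason, $\{0\}$ is the only closed orbit of $M^\circ$ in $N'$.

\section{Exceptional weights}\label{sec:exceptional}

In this section $V$ is a self-dual $H$-module. Almost every weight of $V$ gives rise to a closed orbit. We first name those which may not.

\begin{defi}
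A weight $\nu$ of $V$ is exceptional if $2\nu$ is a root and $m_\nu=1$. All other weights of $V$ are ordinary.
\end{defi}

Both notions are invariant under $W$. If $0$ is a weight, it is ordinary.

\begin{lem}\label{lem:closed}
Let $\nu$ be an ordinary weight. Then $V_\nu+V_{-\nu}$ contains a nonzero vector whose $H$-orbit is closed.
\end{lem}

\begin{proof}
Choose a Hermitian product $\langle\cdot,\cdot\rangle$ on $V$ invariant under a compact form of $H$ which contains the maximal compact subgroup of $T$. The weight spaces are orthogonal, and the adjoint of a root vector $e_\alpha$ is a multiple of $e_{-\alpha}$. By the theorem of Kempf and Ness \cite{KN}, the orbit of $v$ is closed as soon as $\langle Xv,v\rangle=0$ for all $X\in\hgot$.

If $\nu=0$, any nonzero $v\in V_0$ satisfies this condition.

Otherwise take $v=v_++v_-$, with unit vectors $v_\pm\in V_{\pm\nu}$. The condition holds for $X\in{\rm Lie}(T)$, and for $X=e_\alpha$ when $\alpha\neq\pm2\nu$. If $2\nu$ is a root, then $m_\nu\geq2$, and we choose $v_+$ orthogonal to $e_{2\nu}v_-$. The condition then holds for $e_{2\nu}$, and hence for its adjoint.
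\end{proof}

\begin{lem}\label{lem:terminal}
Assume that all the weights of $V$ are exceptional. Then $V$ is the sum of the standard modules $\C^{2r_i}$ of distinct simple ideals $\mathfrak{sp}(2r_i,\C)$ of $\hgot$, with $r_i\geq1$. In particular $\{0\}$ is the only closed orbit in $V$.
\end{lem}

\begin{proof}
The highest weight of an irreducible summand is $\gamma/2$ for some root $\gamma$. So $\hgot$ acts on this summand through the simple ideal to which $\gamma$ belongs. A root which is twice an integral weight is a long root of a system of type $C_r$, with $r\geq 1$. Hence the summand is the standard module of $\mathfrak{sp}(2r,\C)$. It occurs once, as $m_{\gamma/2}=1$. Finally $H$ is transitive on the dense subset $\prod_i(\C^{2r_i}\setminus\{0\})$, so all invariant polynomials are constant.
\end{proof}

We can now describe the principal pair.

\begin{prop}\label{prop:principal}
Let $(\mgot,N)$ be the principal pair of $V$, with $N=N^M\oplus N'$.
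\begin{enumerate}
\item $N'$ is the sum of the standard modules of distinct symplectic simple ideals of $\mgot$.
\item If $V$ is orthogonal, then $N'=0$, and the stabilizers of the vectors in a dense open subset of $V$ are conjugate to $M$.
\end{enumerate}
\end{prop}

\begin{proof}
The $M^\circ$-module $N'$ is self-dual and has no nonzero closed orbit. By Lemma \ref{lem:closed} its weights are exceptional, and Lemma \ref{lem:terminal} gives the first point.

An irreducible symplectic module has even multiplicity in any orthogonal module. If $V$ is orthogonal, this applies to the $M^\circ$-modules $V$ and $\hgot/\mgot$, and so to $N$ by (\ref{eq:splitting}). The summands of $N'$ are symplectic and have multiplicity one, so $N'=0$. The last assertion follows from the first point of Theorem \ref{theo:luna}.
\end{proof}

Choose a maximal torus of $M^\circ$ and positive roots for $\mgot$, with half sum $\rho^M$. The weights of $N'$ are halves of roots, so each of them is positive or negative.

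\begin{defi}\label{defi:delta}
We denote by $\delta$ the hyperbolic element of $\mgot$ obtained by subtracting from $\rho^M$ the half sum of the positive weights of $N'$.
\end{defi}

On an ideal $\mathfrak{sp}(2r,\C)$ which acts on $N'$, the component of $\delta$ is $(r-\frac12,\dots,\frac32,\frac12)$. On the other ideals it agrees with $\rho^M$. Therefore $\delta$ is dominant for $\mgot$, and $\delta=0$ if and only if $\mgot$ is abelian. When $V$ is orthogonal, $\delta=\rho^M$. For $X$ in the dominant chamber of $\mgot$, we have
\begin{equation}\label{eq:delta}
\n_\mgot(X)-\n_N(X)=(\delta,X).
\end{equation}

\section{The distance from $\rho$ to the zonotope}\label{sec:distance}

We keep a self-dual module $V$, with principal pair $(\mgot,N)$. The next proposition is the heart of the article.

\begin{prop}\label{prop:key}
Let $\psi$ be a gauge. Let $\xi$ be the point of $Z_V+B_\psi$ nearest to $\rho$, and put $\beta=\rho-\xi$.
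\begin{enumerate}
\item $\beta$ is the only point of $\agot$ where the function
$$
F(X)=(\rho,X)-\n_V(X)-\psi(X)-\tfrac12\|X\|^2
$$
is maximal, and $F(\beta)=\frac12\|\beta\|^2$.
\item $\beta$ is dominant, $-w_0\beta=\beta$, and $\n_\hgot(\beta)-\n_V(\beta)-\psi(\beta)=\|\beta\|^2$.
\item Every $W$-orbit of ordinary weights of $V$ contains a weight orthogonal to $\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\xi\in Z_V+B_\psi$, we have $(\xi,X)\leq \n_V(X)+\psi(X)$ for all $X\in\agot$. Since $\xi$ is the nearest point, it maximizes the scalar product with $\beta$ on $Z_V+B_\psi$, that is
\begin{equation}\label{eq:face}
(\xi,\beta)=\n_V(\beta)+\psi(\beta).
\end{equation}
Hence
$$
F(X)\leq(\beta,X)-\tfrac12\|X\|^2=\tfrac12\|\beta\|^2-\tfrac12\|X-\beta\|^2,
$$
with equality at $X=\beta$. This is the first point.

We have $F(X^+)\geq F(X)$ and $F(-w_0X)=F(X)$. By uniqueness of the maximum, $\beta=\beta^+=-w_0\beta$. Together with (\ref{eq:nh}) and (\ref{eq:face}), this gives the second point.

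For the third point, let $\Ocal$ be a $W$-orbit of weights of $V$, none of which is orthogonal to $\beta$. We must show that these weights are exceptional.

The sum of the elements of $\Ocal$ is fixed by $w_0$, while $w_0\beta=-\beta$. So this sum is orthogonal to $\beta$, and $(\cdot,\beta)$ takes both signs on $\Ocal$. As the simple reflections generate $W$, there are $\mu\in\Ocal$ and a simple root $\alpha$ with
\begin{equation}\label{eq:crossing}
(\mu,\beta)>0>(s_\alpha\mu,\beta).
\end{equation}
Put $k=(\mu,\alpha^\vee)$. Then $k\,(\alpha,\beta)>0$. Since $\beta$ is dominant, we get $(\alpha,\beta)>0$, and the integer $k$ is at least $1$.

Write $\xi=z+y$ with $z\in Z_V$ and $y\in B_\psi$. By (\ref{eq:face}), we have $(z,\beta)=\n_V(\beta)$ and $(y,\beta)=\psi(\beta)$. As $s_\alpha y\in B_\psi$, it follows that
$$
0\leq (y-s_\alpha y,\beta)=(y,\alpha^\vee)(\alpha,\beta),
$$
so $(y,\alpha^\vee)\geq0$. We now evaluate the decomposition $\rho=\beta+y+z$ on the simple coroot $\alpha^\vee$. Since $(\rho,\alpha^\vee)=1$ and $(\beta,\alpha^\vee)>0$, we obtain
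\begin{equation}\label{eq:lessthanone}
(z,\alpha^\vee)<1 .
\end{equation}

Write $z=\frac14\sum_\nu m_\nu t_\nu\nu$, with $|t_\nu|\leq 1$. The equality $(z,\beta)=\n_V(\beta)$ shows that $t_\nu$ is the sign of $(\nu,\beta)$ whenever this number is not zero. Grouping $\nu$ with $s_\alpha\nu$, we find
\begin{equation}\label{eq:sum}
(z,\alpha^\vee)=\frac14\sum_{(\nu,\alpha^\vee)>0}m_\nu\,(t_\nu-t_{s_\alpha\nu})\,(\nu,\alpha^\vee).
\end{equation}
For $\nu$ in this sum we have $(\nu,\beta)>(s_\alpha\nu,\beta)$. So either $t_\nu=1$ or $t_{s_\alpha\nu}=-1$, and every term is nonnegative.

By (\ref{eq:crossing}), the weight $\mu$ contributes $\frac12m_\mu k$ to (\ref{eq:sum}). Since $V$ is self-dual, $\mu'=-s_\alpha\mu$ is also a weight of multiplicity $m_\mu$. It satisfies $(\mu',\alpha^\vee)=k$ and $(\mu',\beta)>0>(s_\alpha\mu',\beta)$, so it also contributes $\frac12m_\mu k$. If $\mu'\neq\mu$, then $(z,\alpha^\vee)\geq m_\mu k\geq1$, contrary to (\ref{eq:lessthanone}). Hence $\mu'=\mu$, which means that $2\mu=k\alpha$. Now (\ref{eq:lessthanone}) gives $\frac12m_\mu k<1$, so $m_\mu=k=1$. Thus $\mu$ is exceptional.
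\end{proof}

Our main theorem says that a bound on $\n_\hgot-\n_V$ need only be checked on $\mgot$.

\begin{theo}\label{theo:main}
Let $V$ be a self-dual $H$-module with principal pair $(\mgot,N)$, and let $\psi$ be a gauge. The following conditions are equivalent.

$\bullet$ $\n_\hgot-\n_V\leq\psi$ on the hyperbolic elements of $\hgot$.

$\bullet$ $\n_\mgot-\n_N\leq\psi$ on the hyperbolic elements of $\mgot$.
\end{theo}

\begin{proof}
The first condition implies the second by Lemma \ref{lem:slice}. Suppose that the first condition fails. We show that the second fails, by induction on $\dim H$.

Write $V=V^H\oplus V'$. The module $V'$ is self-dual, and $\n_{V'}=\n_V$. If $V'$ has no ordinary weight, as is the case when $\dim H=0$, then Lemma \ref{lem:terminal} shows that the closed orbits in $V$ are the fixed points. So $(\mgot,N)=(\hgot,V)$ and we are done.

Otherwise we apply Proposition \ref{prop:key} to $V'$ and $\psi$. By (\ref{eq:membership}), the element $\beta$ is not zero, and therefore
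$$
\n_\hgot(\beta)-\n_V(\beta)>\psi(\beta).
$$
Moreover some ordinary weight $\nu$ of $V'$ is orthogonal to $\beta$. Lemma \ref{lem:closed} provides a nonzero vector $v\in V'_\nu+V'_{-\nu}$ with closed orbit, and we have $\beta\in\hgot_v$. As $H$ is connected and does not fix $v$, we have $\dim H_v<\dim H$.

By Lemma \ref{lem:slice}, the module $N_v$ is self-dual and
$$
\n_{\hgot_v}(\beta)-\n_{N_v}(\beta)>\psi(\beta).
$$
The induction hypothesis, applied to $H_v^\circ$, to $N_v$ and to the restriction of $\psi$, shows that the second condition fails for the principal pair of $N_v$. This pair is conjugate to $(\mgot,N)$ by Theorem \ref{theo:luna}, and $\psi$ is $H$-invariant.
\end{proof}

We now try three gauges. The gauge $\psi=0$ settles the conjecture, and gives Theorem \ref{theo:intro1}.

\begin{coro}\label{coro:BK}
Let $V$ be a self-dual $H$-module. Then $\n_\hgot\leq\n_V$ if and only if there is a vector $v\in V$ with closed orbit such that $\hgot_v$ is abelian.

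If $V$ is orthogonal, this happens if and only if $\hgot_v$ is abelian for all $v$ in a dense subset of $V$.
\end{coro}

\begin{proof}
By Theorem \ref{theo:main} and (\ref{eq:delta}), the inequality holds if and only if $(\delta,X)\leq0$ for all $X$ in the dominant chamber of $\mgot$. As $\delta$ lies in this chamber, this means that $\delta=0$, that is, that $\mgot$ is abelian. Now $\mgot$ is the stabilizer of a vector with closed orbit, and by Theorem \ref{theo:luna} every such stabilizer contains a conjugate of $\mgot$. This proves the first assertion. The second follows from Proposition \ref{prop:principal}.
\end{proof}

A module over a complex semisimple Lie algebra is a rational module over the corresponding simply connected group. So Corollary \ref{coro:BK} contains the conjecture in the form stated in \cite{BK3}. The next two examples show that its hypotheses are needed.

\begin{exam}
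Let $H=SL(3,\C)$ act by left multiplication on the space $V$ of $3\times3$ matrices. The identity matrix has a closed orbit and a trivial stabilizer. However, for $X={\rm diag}(1,0,-1)$, we have $\n_V(X)=\frac32$ and $\n_\hgot(X)=2$. This module is not self-dual.
\end{exam}

\begin{exam}
Let $H=SL(2,\C)$ and $V=\C^2$. The stabilizer of a nonzero vector is abelian, but $\n_V=\frac12\n_\hgot$. This module is self-dual without being orthogonal, and its only closed orbit is $\{0\}$.
\end{exam}

Next we take $\psi=(c-1)\,\n_V$. Theorem \ref{theo:main} and Lemma \ref{lem:slice} give the following.

\begin{coro}
Let $V$ be self-dual and let $c\geq1$. If the inequality $\n_\hgot\leq c\,\n_V$ holds on the hyperbolic elements of $\mgot$, it holds on those of $\hgot$.
\end{coro}

Finally, the multiples of the norm give the counterpart for zonotopes of the inequality of Paradan and Vergne. Since $\delta=\rho^M$ for orthogonal modules, it contains Theorem \ref{theo:intro2}.

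\begin{theo}\label{theo:distance}
Let $V$ be a self-dual $H$-module, and let $\delta$ be as in Definition \ref{defi:delta}.
\begin{enumerate}
\item The point of $Z_V$ nearest to $\rho$ is $\rho-\delta^+$.
\item If $\lambda-\rho$ is dominant and $\mu\in Z_V$, then $\|\lambda-\mu\|\geq\|\delta\|$. Equality holds only if $\lambda-\mu=\delta^+$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $\psi=c\,\|\cdot\|$, with $c\geq0$. By (\ref{eq:membership}), the first condition of Theorem \ref{theo:main} says that the distance from $\rho$ to $Z_V$ is at most $c$. By (\ref{eq:delta}), the second says that $\|\delta\|\leq c$. So this distance is $\|\delta\|$.

Lemma \ref{lem:slice} and (\ref{eq:delta}), applied at $X=\delta$, give
\begin{equation}\label{eq:atdelta}
(\rho,\delta^+)-\n_V(\delta^+)=\|\delta\|^2 .
\end{equation}
Consider Proposition \ref{prop:key} with $\psi=0$. We have just seen that $\|\beta\|=\|\delta\|$, and (\ref{eq:atdelta}) shows that $F(\delta^+)=\frac12\|\delta\|^2=F(\beta)$. Hence $\beta=\delta^+$, which is the first point.

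For $\lambda$ and $\mu$ as in the second point, we have $(\lambda-\rho,\delta^+)\geq0$ and $(\mu,\delta^+)\leq\n_V(\delta^+)$. So (\ref{eq:atdelta}) gives $(\lambda-\mu,\delta^+)\geq\|\delta\|^2$. It follows that
$$
\|\lambda-\mu\|^2\geq\|\delta\|^2+\|\lambda-\mu-\delta^+\|^2 ,
$$
and this proves both assertions.
\end{proof}

\begin{exam}
Let $H=SO(n,\C)$ and $V=\C^n$, with $n\geq3$. Then $M=SO(n-1,\C)$, and $Z_V$ is the cube $[-\frac12,\frac12]^r$, where $r$ is the rank of $H$.

If $n=2r+1$, then $\rho=(r-\frac12,\dots,\frac12)$. The nearest point of the cube is $(\frac12,\dots,\frac12)$, and the difference $(r-1,\dots,0)$ is the element $\rho$ of $SO(2r,\C)$.

If $n=2r$, then $\rho=(r-1,\dots,1,0)$. The nearest point is $(\frac12,\dots,\frac12,0)$, and the difference $(r-\frac32,\dots,\frac12,0)$ is the element $\rho$ of $SO(2r-1,\C)$.
\end{exam}

\begin{exam}
Let $H={\rm Spin}(7,\C)$, and let $V$ be the spin module, with weights $\frac12(\pm1,\pm1,\pm1)$. Here $M=G_2$. The point of $Z_V$ nearest to $\rho=(\frac52,\frac32,\frac12)$ is $(\frac56,\frac16,\frac16)$. Thus $\beta=(\frac53,\frac43,\frac13)$, and $\|\beta\|^2=\frac{14}{3}=\|\rho^{G_2}\|^2$. As predicted by Proposition \ref{prop:key}, $\beta$ is orthogonal to a weight, namely $\frac12(1,-1,-1)$.
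\end{exam}

\section{Tempered representations}

A unitary representation is almost $L^p$ if it has a dense subspace of vectors whose matrix coefficients belong to $L^{p+\epsilon}$ for all $\epsilon>0$. For a semisimple group, it is tempered if and only if it is almost $L^2$ \cite{CHH}.

We begin with homogeneous spaces. Let $G$ be a real semisimple algebraic group, let $H$ be a reductive algebraic subgroup, and put $\qgot=\ggot/\hgot$. Normalized traces of real modules are those of their complexifications. For an even integer $p\geq2$, the theorem of Benoist and Kobayashi \cite{BK1} states that $L^2(G/H)$ is almost $L^p$ if and only if
\begin{equation}\label{eq:BK1}
\n_\hgot\leq(p-1)\,\n_\qgot
\end{equation}
on a maximal split abelian subspace of $\hgot$.

The $\hgot_\C$-module $\qgot_\C$ is orthogonal. We denote by $\mgot\subset\hgot_\C$ its generic stabilizer.

\begin{theo}\label{theo:Lp}
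Let $p\geq2$ be an even integer, and consider the condition
\begin{equation}\label{eq:Lp}
\n_\mgot\leq\Big(1-\frac2p\Big)\,\n_\ggot\quad\hbox{on the hyperbolic elements of }\mgot .
\end{equation}

$\bullet$ If (\ref{eq:Lp}) holds, then $L^2(G/H)$ is almost $L^p$.

$\bullet$ If $H$ is quasi-split, the converse is true.
\end{theo}

\begin{proof}
The function $\psi=(1-\frac2p)\,\n_\ggot$ is a gauge on $\hgot_\C$. Since $\n_\ggot=\n_\hgot+\n_\qgot$, Inequality (\ref{eq:BK1}) can be written $f\leq0$, where $f=\n_\hgot-\n_\qgot-\psi$. By Theorem \ref{theo:main} and Proposition \ref{prop:principal}, Condition (\ref{eq:Lp}) holds if and only if $f\leq0$ on all hyperbolic elements of $\hgot_\C$. This proves the first point.

Assume that $H$ is quasi-split. Choose a maximal torus and a Borel subgroup containing it, both defined over $\R$, and define $\agot$ and the positive roots with them. Complex conjugation acts on $\agot$ by an involution $\sigma$, whose fixed points form a maximal split abelian subspace of $\hgot$. It preserves the dominant chamber and the function $f$. On this chamber $\n_\hgot$ is linear, so $f$ is concave. If (\ref{eq:Lp}) fails, then $f(X)>0$ for some dominant $X$. Hence $f(\frac12(X+\sigma X))>0$, and (\ref{eq:BK1}) fails.
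\end{proof}

When $G$ and $H$ are complex groups, the space $\agot$ of $H$ is itself a maximal split abelian subspace. The same proof then applies to the complex module $\ggot/\hgot$ without complexifying again, and gives the statement of the introduction. For $p=2$, Condition (\ref{eq:Lp}) says that $\mgot$ is abelian.

\medskip

We close with an application of the symplectic case of Corollary \ref{coro:BK}. Let $V$ be a complex symplectic vector space of dimension $2n$. The Weil representation $\omega$ of the complex group $Sp(V)$ acts on $L^2(\C^n)$, and the diagonal torus acts by normalized dilations. The standard maximal compact subgroup fixes the Gaussian $u_0$, and it preserves the finite dimensional spaces of functions $Pu_0$, where $P$ is a polynomial of bounded degree in the real coordinates (see \cite[Chapter 4]{Fo}).

\begin{theo}
Let $H\subset Sp(V)$ be a connected complex semisimple subgroup. The restriction of $\omega$ to $H$ is tempered if and only if there is a vector $v\in V$ with closed $H$-orbit such that $\hgot_v$ is abelian.
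\end{theo}

\begin{proof}
By Corollary \ref{coro:BK}, we have to show that $\omega|_H$ is tempered if and only if $\n_\hgot\leq\n_V$. After conjugation, we may assume that $T$ is diagonal, with weights $\pm\nu_1,\dots,\pm\nu_n$, and that the standard compact subgroup meets $H$ in a maximal compact subgroup $K$. For $X\in\agot$ and $\|u_0\|=1$, a Gaussian integral gives
\begin{equation}\label{eq:gauss}
\langle\omega(e^X)u_0,u_0\rangle=\prod_{i=1}^n\frac{1}{\cosh(\nu_i,X)}\geq e^{-2\n_V(X)} .
\end{equation}
A function $Pu_0$ is bounded by a multiple of a wider Gaussian. So the same integral shows that the coefficients of such functions are $O(e^{-2\n_V(X)})$ on $Ke^XK$.

In the decomposition $H=K\exp(\agot)K$, the Haar measure has density at most a constant times $e^{4\n_\hgot(X)}$. Suppose that $\n_\hgot\leq\n_V$. The above coefficients then belong to $L^{2+\epsilon}(H)$, because $\n_V$ is a norm on $\agot$. Hence $\omega|_H$ is tempered.

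Conversely, suppose that $\omega|_H$ is tempered. By \cite{CHH}, the coefficient (\ref{eq:gauss}) is bounded by the Harish-Chandra function of $H$, which is at most $C(1+\|X\|)^d\,e^{-2\n_\hgot(X)}$ for some constants $C$ and $d$. Replacing $X$ by $tX$ and letting $t\to\infty$, we obtain $\n_\hgot(X)\leq\n_V(X)$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AVE} E.~M. Andreev, E.~B. Vinberg and A.~G. Elashvili, {\em Orbits of greatest dimension in semi-simple linear Lie groups}, Funct. Anal. Appl. {\bf 1} (1967), 257--261.

\bibitem{BK1} Y. Benoist and T. Kobayashi, {\em Tempered reductive homogeneous spaces}, J. Eur. Math. Soc. {\bf 17} (2015), 3015--3036.

\bibitem{BK3} Y. Benoist and T. Kobayashi, {\em Tempered homogeneous spaces III}, J. Lie Theory {\bf 31} (2021), 833--869.

\bibitem{CHH} M. Cowling, U. Haagerup and R. Howe, {\em Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. {\bf 387} (1988), 97--110.

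\bibitem{DK} J. Dadok and V. Kac, {\em Polar representations}, J. Algebra {\bf 92} (1985), 504--524.

\bibitem{Fo} G.~B. Folland, {\em Harmonic analysis in phase space}, Annals of Mathematics Studies {\bf 122}, Princeton University Press, 1989.

\bibitem{Ke} G. Kempf, {\em Instability in invariant theory}, Ann. of Math. {\bf 108} (1978), 299--316.

\bibitem{KN} G. Kempf and L. Ness, {\em The length of vectors in representation spaces}, Lecture Notes in Math. {\bf 732}, Springer, 1979, 233--243.

\bibitem{Kn} F. Knop, {\em Invariant functions on symplectic representations}, J. Algebra {\bf 313} (2007), 223--251.

\bibitem{Lu} D. Luna, {\em Slices \'etales}, M\'em. Soc. Math. France {\bf 33} (1973), 81--105.

\bibitem{PV} P.-E. Paradan and M. Vergne, {\em Admissible coadjoint orbits for compact Lie groups}, arXiv:1512.02367.

\bibitem{PoV} V.~L. Popov and E.~B. Vinberg, {\em Invariant theory}, in Algebraic Geometry IV, Encyclopaedia Math. Sci. {\bf 55}, Springer, 1994.

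\bibitem{SV} \v{S}. \v{S}penko and M. Van den Bergh, {\em Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. {\bf 210} (2017), 3--67.

\end{thebibliography}
}

\end{document}
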